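\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}

\begin{document}

\title{Instability of planar shocks of arbitrary strength in the vanishing viscosity limit of the 3-dimensional compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inviscid limit of the isentropic compressible Navier-Stokes system in a 3-dimensional channel with Navier-slip walls. For every planar Riemann datum whose entropy solution contains a shock, however weak, we construct smooth, uniformly bounded viscous solutions whose limit does not solve the Euler equations. Their initial data converge to the Riemann datum in $L^q$ for all $q<\infty$, and their body forces tend to zero uniformly. The shock disappears: the density converges to a Lipschitz profile, the velocity keeps oscillating, and for $1<\gamma<3$ the viscous dissipation exceeds that of the shock. Riemann solutions without shocks or vacuum are stable under the same perturbations. The proof rests on a kinetic formulation. Inviscid limits whose densities converge in $C^1$ to a planar function obey a Vlasov-Benney equation with a nonnegative dissipation measure, and conversely every localized solution of this equation is an inviscid limit.

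\medskip
\noindent AMS: 35Q35, 35L67, 76L05, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

We study the isentropic compressible Navier-Stokes system with a body force,
\begin{equation}\label{NS}
\begin{cases}
\rho^\e_t+\dv(\rho^\e u^\e)=0,\\
\rho^\e(u^\e_t+u^\e\cdot\nabla u^\e)+\nabla p(\rho^\e)
=\mu\e\Delta u^\e+(\mu+\lambda)\e\nabla\dv u^\e+\rho^\e F^\e,
\end{cases}
\end{equation}
in the channel $\Omega=\R\times\Sigma$, where $\Sigma=\T\times(0,1)$ and $\T=\R/\mathbb Z$, with coordinates $(x,y,z)$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma>1$. The constants satisfy $\mu>0$ and $2\mu+3\lambda>0$, and $\e>0$ is small. On the walls $z=0,1$ we impose the Navier-slip condition
\begin{equation}\label{BC}
u^\e\cdot n=0,\qquad n\times(\nabla\times u^\e)=0.
\end{equation}
The question is whether, as $\e$ and $F^\e$ tend to zero, the solutions approach the expected solution of the Euler equations
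\begin{equation}\label{E}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=0.
\end{equation}

While the Euler flow is smooth, the answer is positive. Following the work of Masmoudi and Rousset \cite{MR} on incompressible fluids, Wang, Xin and Yong \cite{WXY} obtained bounds uniform in $\e$ for compressible flows in 3-dimensional domains with general Navier-slip conditions, and proved convergence with rates on a short time interval. Convergence to a smooth flow is also robust. By the relative energy inequality \cite{FJN}, it survives small perturbations of the data in $L^2$ and small forces. But compressible flows form shocks, and after that time viscosity is needed as a rule for choosing among weak solutions.

In one space dimension this rule works. Hoff and Liu \cite{HL} justified the limit for shock data, and Chen and Perepelitsa \cite{CP} proved convergence to entropy solutions for large data. For density-dependent viscosities, Kang and Vasseur \cite{KV} showed that a weak shock is unique and stable among inviscid limits, under perturbations measured by the relative energy. Chen, Kang and Vasseur \cite{CKV} extended this to small $BV$ solutions.

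In several dimensions the rule is needed even more. Chiodaroli, De Lellis and Kreml \cite{CDK} found planar Riemann data with infinitely many admissible weak solutions, and Markfelder and Klingenberg \cite{MK} showed that this happens whenever the planar solution contains a shock. On the viscous side, Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} approximated curved shocks with stable profiles by well-prepared Navier-Stokes solutions. Wang and Wang \cite{WW} proved that weak planar viscous shocks are stable under small $H^2$ perturbations. Recently, Chen, Cheng, Vasseur and Wang \cite{CCVW} proved, in two dimensions and for density-dependent viscosities, that the planar shock is selected among inviscid limits issued from nearly planar data; see also \cite{YW} for the full system. All these viscous results concern $F^\e=0$. They leave open whether a weak planar shock is stable under genuinely multi-dimensional perturbations that vanish in the energy norm.

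We show that in three dimensions no planar shock has this stability once a uniformly vanishing force is allowed. We also identify the equation that the limits satisfy instead.

\medskip
Fix $T>0$, densities $\rho_\pm>0$ and velocities $u_\pm\in\R$, and set
\begin{equation}\label{RD}
(\rho_0,u_0)=(\rho_\pm,u_\pm e_1)\quad\text{for }\pm x>0.
\end{equation}
The \emph{entropy solution} is the classical self-similar planar solution of \eqref{E}, \eqref{RD}. We denote by $\D_0$ the rate at which it loses energy in its shocks. By a \emph{solution} of \eqref{NS}, \eqref{BC} we mean a $C^\infty$ solution on $[0,T]\times\overline\Omega$ with $\inf\rho^\e>0$ and
\[
(\rho^\e-\rho_\pm,u^\e-u_\pm e_1)\in C^1\big([0,T];H^2(\Omega\cap\{\pm x>0\})\big).
\]
We write $h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$ for the enthalpy, and
\[
\|F\|_*=\sup_{0\le t\le T}\big(\|F(t)\|_{L^\infty}+\|F(t)\|_{L^2}\big),\qquad
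\D^\e=\e\int_0^T\!\!\int_\Omega\mu|\nabla u^\e|^2+(\mu+\lambda)|\dv u^\e|^2 .
\]
A family of solutions, defined for all small $\e$, is \emph{admissible} if there is $C$ independent of $\e$ such that
\begin{equation}\label{adm}
\begin{gathered}
C^{-1}\le\rho^\e\le C,\qquad |u^\e|\le C,\\
\|(\rho^\e,u^\e)(0)-(\rho_0,u_0)\|_{L^2}\to0,\qquad \|F^\e\|_*\to0 .
\end{gathered}
\end{equation}

Our main result is the following dichotomy.

\begin{theorem}[Inviscid Limit for Riemann Data]\label{thm1}\mbox{}

\noindent{\bf Part I (Shock case):} Assume that the entropy solution contains a shock. There are $\kappa_0,c_0>0$ with the following property. For each $\kappa\in(0,\kappa_0)$ there exist an admissible family and Lipschitz functions $\rho_\kappa>0$, $J_\kappa$, $R_\kappa\ge0$ of $\xi=x/t$, with $R_\kappa$ compactly supported and not identically zero, such that
\begin{gather}
\rho^\e\to\rho_\kappa\quad\text{uniformly on }[\tau,T]\times\Omega\text{ for every }\tau>0,\label{c1}\\
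\rho^\e u^\e\rightharpoonup J_\kappa e_1,\quad
\rho^\e u^\e\otimes u^\e\rightharpoonup\Big(\frac{J_\kappa^2}{\rho_\kappa}+R_\kappa\Big)e_1\otimes e_1
\quad\text{weakly-$*$ in }L^\infty,\label{c2}\\
\D^\e\to T\D_\kappa,\qquad \D_\kappa=\D_0+c_0(3-\gamma)\kappa+O(\kappa^2).\label{c3}
\end{gather}
The profiles $\rho_\kappa$ are distinct. No subsequence of $u^\e$ converges in $L^1_{loc}$, and the limit $(\rho_\kappa,J_\kappa e_1)$ is not a weak solution of \eqref{E}.

\smallskip
\noindent{\bf Part II (Shock-free case):} If the entropy solution contains neither a shock nor vacuum, every admissible family converges to it in $L^\infty(0,T;L^2(\Omega))$.
\end{theorem}

\begin{remark}
Part I has no condition on the strength of the shock. The initial data converge in $L^q$ for every $1\le q<\infty$. The solutions are periodic in $z$, so the result also holds in $\R\times\T^2$. Part II is the standard relative energy argument for rarefactions \cite{FK}, included to show that Part I is sharp.
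\end{remark}

\begin{remark}
The force alone cannot produce this behavior: \eqref{c1}--\eqref{c3} are impossible for an admissible family that is independent of $(y,z)$. Indeed, for such a family $\p_t(\rho^\e u_1^\e)+\p_x(\rho^\e(u^\e_1)^2+p(\rho^\e))$ tends to zero in $H^{-1}_{loc}$. The div-curl lemma, applied together with the continuity equation, gives
$\rho^\e p(\rho^\e)\rightharpoonup\rho_\kappa(p(\rho_\kappa)+R_\kappa)$. Then \eqref{c1} forces $R_\kappa=0$.
\end{remark}

\begin{remark}
By \eqref{c3}, the limiting dissipation is not determined by the Euler data when $\gamma\ne3$. For $\gamma<3$ it exceeds the dissipation of the entropy solution. Chiodaroli and Kreml \cite{CK} found the same inequality, in the same range of $\gamma$, for convex integration solutions with suitable two-shock data. Here the energy is dissipated by physical viscosity.
\end{remark}

\begin{remark}
Our forces tend to zero but are not zero. The initial perturbation is of order one on thin layers, so it is not small in $L^\infty$. We do not settle the case $F^\e=0$ or the 2-dimensional case.
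\end{remark}

The limits in Part I are described by the distribution of the normal velocity $u_1^\e$ over the cross-section. To a solution we attach the nonnegative measures $f^\e,m^\e$ on $(0,T)\times\R_x\times\R_v$ given by
\begin{align*}
\langle f^\e,\varphi\rangle&=\int_0^T\!\!\int_\Omega\rho^\e\varphi(t,x,u_1^\e),&
\langle m^\e,\varphi\rangle&=\mu\e\int_0^T\!\!\int_\Omega|\nabla u_1^\e|^2\varphi(t,x,u_1^\e).
\end{align*}

\begin{definition}
A \emph{kinetic solution} on an open time interval $I$ is a pair $(f,m)$ of nonnegative Radon measures on $I\times\R_x\times\R_v$ such that $\rho=\int f\,dv$ is a positive $C^1$ function and
\begin{equation}\label{K}
\p_tf+v\,\p_xf-h(\rho)_x\,\p_vf=-\p_v^2m
\end{equation}
in the sense of distributions. It is \emph{localized} if, for some $M>0$, $f$ is supported in $\{|v|\le M\}$, $m$ is supported in $\{|x|\le M,\ |v|\le M\}$, and $f=\rho_\pm\delta_{v=u_\pm}$ for $\pm x>M$.
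\end{definition}

Consider the following conditions on a family of solutions, where $\rho=\rho(t,x)>0$:
\begin{equation}\label{hyp}
\begin{gathered}
\|F^\e\|_*\to0,\qquad \rho^\e\to\rho\ \text{ in }C^1_{loc}([0,T]\times\overline\Omega),\\
\D^\e\text{ is bounded},\qquad u^\e\text{ is bounded in }L^2_{loc}([0,T]\times\overline\Omega).
\end{gathered}
\end{equation}

\begin{theorem}[Kinetic Formulation]\label{thm2}\mbox{}

\noindent{\bf Part I (Necessity):} If a family of solutions satisfies \eqref{hyp}, then every vague limit point of $(f^\e,m^\e)$ is a kinetic solution on $(0,T)$ with density $\rho$.

\smallskip
\noindent{\bf Part II (Sufficiency):} If $(f,m)$ is a localized kinetic solution on $I\supset[0,T]$, then there is a family of solutions satisfying \eqref{hyp} such that $(f^\e,m^\e)\to(f,m)$ vaguely on $(0,T)\times\R^2$.
\end{theorem}

For $m=0$, \eqref{K} is the Vlasov form of Benney's long wave equations \cite{Be,Za}. The measure $m$ plays the role of the defect measure of Lions, Perthame and Tadmor \cite{LPT}. In their formulation $f$ is a fixed function of the density and velocity, whereas here $f$ is a free unknown.

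\medskip
We now describe the proofs. First, we replace the shock by a zone of width $2\kappa t$ in which the density rises linearly. The gas crossing this zone fills only part of the cross-section. The rest is filled by a second stream, which travels with the zone. The pressure gradient pushes on the second stream, and friction passes this push on to the first. This gives an explicit solution of \eqref{K}. The picture comes from Crocco's shockless model of a pseudo-shock in a duct \cite{Cr}. The idea that a thin filament can trigger a large change in a shock is due to Elling \cite{El}.

Second, we turn any localized kinetic solution into a shear flow. We average over Galilean transformations, which commute with $\p_t+v\p_x$, add a small background distribution, and arrange the velocities in increasing order across each period of a fast variable $Y$. The resulting flow solves, up to a small error, the long wave equations with an eddy viscosity $K\ge0$. The sign of $K$ is the sign of $m$.

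Third, we produce this eddy viscosity from the molecular one. A weak transverse flow, oscillating rapidly in $z$, lifts the shear into streaks, which viscosity damps. This is the lift-up effect \cite{EP}, and the resulting diffusion is of the kind found by Taylor \cite{Ta}. The streaks draw their energy from the shear, so only the weak transverse flow has to be forced. Forced flows were used to produce anomalous dissipation in incompressible fluids by Bru\`e and De Lellis \cite{BD}.

Section 2 contains preliminary facts. Section 3 constructs Navier-Stokes solutions from a kinetic solution. Theorem \ref{thm2} is proved in Section 4, and Part I of Theorem \ref{thm1} in Section 5. Part II of Theorem \ref{thm1} is proved in the Appendix.

\section{Preliminaries}

We recall the solution of the Riemann problem, see \cite{Da}. For $\rho>\bar\rho>0$ and small $\kappa\ge0$, set
\begin{equation}\label{phi}
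\phi_\kappa(\rho,\bar\rho)=\Big\{\frac{\rho-\bar\rho}{\rho\bar\rho}
\Big(p(\rho)-p(\bar\rho)-\frac{\kappa^2}{3}(\rho-\bar\rho)\Big)\Big\}^{1/2}.
\end{equation}
For $0<\rho\le\bar\rho$, set $\phi_0(\rho,\bar\rho)=-\int_\rho^{\bar\rho}\sqrt{p'(s)}\,ds/s$. Then $\phi_0(\cdot,\bar\rho)$ is $C^1$ with positive derivative. In the absence of vacuum, the middle state $(\rho_*,u_*)$ of the entropy solution is determined by
\begin{equation}\label{mid}
u_*=u_--\phi_0(\rho_*,\rho_-)=u_++\phi_0(\rho_*,\rho_+).
\end{equation}
The first wave is a shock if $\rho_*>\rho_-$, and the second is a shock if $\rho_*>\rho_+$. Otherwise they are rarefactions, possibly trivial. The speeds of the first wave are below $u_*$, and those of the second are above $u_*$. A solution containing a shock has no vacuum.

We shall enclose the support of $f$ between two fast streams.

\begin{definition}
A \emph{barrier} for $M$ is a triple $(\Psi,b_-,b_+)$ of smooth functions on $[0,T]\times\R$ such that $\Psi_x=0$ for $|x|\ge M+1$,
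\begin{equation}\label{bar}
\p_tb_\pm+b_\pm\p_xb_\pm+\Psi_x=0,\qquad \pm b_\pm\ge M+1,
\end{equation}
and, for some $x_0\ge M+1$, both $b_-$ and $b_+$ are constant on $\{x\ge x_0\}$ and on $\{x\le-x_0\}$.
\end{definition}

\begin{lemma}\label{lembar}
Every smooth $\Psi$ with $\Psi_x=0$ for $|x|\ge M+1$ is part of a barrier for $M$.
\end{lemma}

\begin{proof}
Solve $\ddot X=-\Psi_x(t,X)$ with $X(0)=a$ and $\dot X(0)=V$, where $V$ is large. While $\dot X\ge V/2$, the trajectory spends a time at most $4(M+1)/V$ in $\{|x|\le M+1\}$. Hence, uniformly in $a$,
\[
|\dot X-V|\le C/V,\qquad \int_0^T|\Psi_{xx}(t,X)|\,dt\le C/V .
\]
The equation $\p_t^2X_a=-\Psi_{xx}X_a$ then gives $|X_a-1|\le1/2$ for large $V$. So $a\mapsto X(t,a)$ is a diffeomorphism, and $b_+(t,X)=\dot X$ defines a smooth solution of \eqref{bar}. It equals $V$ for $|x|\ge M+1+(V+1)T$. The initial velocity $-V$ gives $b_-$.
\end{proof}

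The next lemma removes the corners of a self-similar profile.

\begin{lemma}\label{lemburg}
Let $-M_0=\xi_0<\dots<\xi_N=M_0$ and $0<\ell\le1$. There is a smooth function $\zeta:(-\ell,\infty)\times\R\to[-M_0,M_0]$ such that
\[
\zeta_t+\zeta\zeta_x=0,\qquad \zeta_x\ge0,\qquad
\zeta=\pm M_0\ \text{ for }\pm x\ge\ell+M_0(t+\ell),
\]
and $|\zeta-x/(t+\ell)|\le\ell/(t+\ell)$ for all other $x$. Moreover, $Z\circ\zeta$ is smooth whenever $Z$ is continuous on $[-M_0,M_0]$ and smooth on each $[\xi_{i-1},\xi_i]$.
\end{lemma}

\begin{proof}
Choose a smooth nondecreasing $\zeta^0$ that equals $\pm M_0$ for $\pm a\ge1$ and takes each value $\xi_i$ on an interval of positive length. Define $\zeta$ by
\[
\zeta\big(t,a+(t+\ell)\zeta^0(a/\ell)\big)=\zeta^0(a/\ell).
\]
The first assertions follow from this formula. Each set $\{\zeta=\xi_i\}$ is the closure of its interior, so all derivatives of $\zeta$ vanish on it. This gives the smoothness of $Z\circ\zeta$.
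\end{proof}

\section{Construction of Navier-Stokes Solutions}

This section proves the following result, on which both main theorems rest.

\begin{theorem}[Realization]\label{thm3}
Let $(f,m)$ be a localized kinetic solution on $I\supset[0,T]$, with constant $M$. Let $(\Psi,b_-,b_+)$ be a barrier for $M$, and put $e=\|\Psi_x-h(\rho)_x\|_{L^\infty([0,T]\times\R)}$. There is a family of solutions of \eqref{NS}, \eqref{BC} with the following properties as $\e\to0$.
\begin{enumerate}
\item[(i)] $\limsup\|F^\e\|_*\le C_Me$, where $C_M$ depends only on $M$.
\item[(ii)] $\rho^\e$ depends only on $(t,x)$ and tends to $\rho$ in $C^1([0,T]\times\R)$. The velocity is periodic in $y$ and $z$, with periods tending to zero. Moreover, $(u_2^\e,u_3^\e)\to0$ uniformly, and
\[
\limsup\|u_1^\e\|_{L^\infty}\le\max_\pm\|b_\pm\|_{L^\infty},\qquad
\limsup\,\sup_{t,x}\int_\Sigma\rho^\e|u^\e|^2\le M^2\sup_{[0,T]\times\R}\rho .
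\]
\item[(iii)] $(f^\e,m^\e)\to(f,m)$ vaguely on $(0,T)\times\R^2$. All limit points of $\D^\e$ lie between $m((0,T)\times\R^2)$ and $m([0,T]\times\R^2)$.
\item[(iv)] If $f=\rho_\pm\delta_{v=u_\pm}$ for $\pm x>x_1>0$ and $t$ near $0$, then $(\rho^\e,u^\e)(0)-(\rho_0,u_0)\to0$ in $L^1(\Omega\cap\{|x|>2x_1\})$.
\end{enumerate}
\end{theorem}

The proof uses three small parameters $s$, $s'$ and $\e$, chosen in this order. In Subsections 3.1--3.3, constants may depend on $f$ and the barrier, but not on $s$.

\subsection{Galilean Averaging}

Let $\eta_s\ge0$ be a radial mollifier on $\R^3$, supported in the ball of radius $s$. For a Radon measure $g$ on $I\times\R^2$ and small $s$, define on $[0,T]\times\R^2$
\[
g_s(t,x,v)=\int\eta_s\big(t-t',\,x-x'-(v-v')t,\,v-v'\big)\,g(dt'dx'dv').
\]
This is a smooth function. It is the average of the translates $g(t-\tau,x-a-wt,v-w)$ with weight $\eta_s(\tau,a,w)$. Each translation commutes with $\p_v$ and with $\p_t+v\p_x$. Hence \eqref{K} gives
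\begin{equation}\label{Ks}
\p_tf_s+v\p_xf_s=\Psi_x\p_vf_s-\p_v^2m_s+\p_v\mathcal R_s,\qquad
\mathcal R_s=(h(\rho)_xf)_s-\Psi_xf_s .
\end{equation}
The translations move $(t,x)$ by at most $(2+T)s$, and $\nabla_{t,x}\rho$ is uniformly continuous near $[0,T]\times\R$. Therefore, as $s\to0$,
\begin{equation}\label{Rs}
|\mathcal R_s|\le(e+o(1))f_s,\qquad \int f_s\,dv\to\rho\quad\text{in }C^1([0,T]\times\R).
\end{equation}
The functions $f_s,m_s,\mathcal R_s$ vanish for $|v|\ge M+s$. The last two also vanish for $|x|\ge M+1$.

\subsection{A Shear Flow with Eddy Viscosity}

On the set $\{b_-\le v\le b_+\}$, put $g=f_s+s$. This function is smooth and at least $s$, and it satisfies \eqref{Ks} in place of $f_s$. Set
\[
N(t,x,v)=\int_{b_-}^vg\,dv',\qquad P(t,x,v)=\int_{b_-}^vv'g\,dv',\qquad
\varrho(t,x)=N(t,x,b_+).
\]
By \eqref{Rs}, $\varrho\to\rho$ in $C^1$ as $s\to0$. For $0\le Y\le1$, define smooth functions $U,W,K$ of $(t,x,Y)$ by
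\begin{equation}\label{UWK}
N(t,x,U)=\varrho Y,\qquad
\varrho W=-\int_0^Y\big(\varrho_t+(\varrho U)_x\big)\,dY',\qquad
K=\frac{(m_sg)(t,x,U)}{\varrho}.
\end{equation}
Then $U$ increases from $b_-$ to $b_+$, and $g(t,x,U)\,U_Y=\varrho$. The function $K$ is nonnegative, and it vanishes near $Y=0,1$ and for $|x|\ge M+1$. For continuous $\varphi$, the change of variables $v=U$ gives
\begin{equation}\label{mom}
\int_0^1\varrho\,\varphi(U)\,dY=\int_{b_-}^{b_+}\varphi g\,dv,\qquad
\int_0^1KU_Y^2\,\varphi(U)\,dY=\int\varphi m_s\,dv .
\end{equation}

\begin{lemma}\label{lemshear}
We have $W=0$ at $Y=0,1$, and
\begin{equation}\label{H}
\begin{cases}
\varrho_t+(\varrho U)_x+\varrho W_Y=0,\\
U_t+UU_x+WU_Y+h(\varrho)_x-\varrho^{-1}(KU_Y)_Y=G,
\end{cases}
\end{equation}
where $\sup_{t,Y}\big(\|G\|_{L^\infty_x}+\|G\|_{L^2_x}\big)\le C_Me+o(1)$ as $s\to0$.
\end{lemma}

\begin{proof}
The first equation and $W|_{Y=0}=0$ follow from \eqref{UWK}. Near $v=b_\pm$ we have $g=s$ and $m_s=\mathcal R_s=0$. Integrating \eqref{Ks} in $v$ and using \eqref{bar}, we get
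\begin{align}
N_t+P_x&=\Psi_x(g-s)-\p_vm_s+\mathcal R_s-s(\p_tb_-+b_-\p_xb_-)\nonumber\\
&=\Psi_xg-\p_vm_s+\mathcal R_s.\label{NP}
\end{align}
Since $\varrho Y=N(t,x,U)$ and $\varrho\int_0^YU\,dY'=P(t,x,U)$, the chain rule gives
\begin{equation}\label{rW}
\varrho W=-\big[N_t+P_x+g\,(U_t+UU_x)\big]_{v=U}.
\end{equation}
At $Y=1$, the right side is $-s(\Psi_x+\p_tb_++b_+\p_xb_+)=0$.

Now divide \eqref{rW} by $g$, and use $\varrho/g=U_Y$ and \eqref{NP}. This yields
\[
U_t+UU_x+WU_Y+\Psi_x=\frac{\p_vm_s-\mathcal R_s}{g}\Big|_{v=U}.
\]
Because $KU_Y=m_s(t,x,U)$, we have $(\p_vm_s/g)|_{v=U}=\varrho^{-1}(KU_Y)_Y$. Thus \eqref{H} holds with
\[
G=h(\varrho)_x-\Psi_x-(\mathcal R_s/g)|_{v=U}.
\]
By \eqref{Rs}, $|G|\le2e+o(1)$ for $|x|\le M+1$. Also $G=O(s)$ for $M+1\le|x|\le x_0$, and $G=0$ for $|x|\ge x_0$.
\end{proof}

\subsection{Far Field and Periodic Extension}

We first modify the flow so that it equals the end states for large $|x|$. We treat $x\ge x_0$; the other side is symmetric. There $g$ does not depend on $(t,x)$. So $\varrho=\varrho^*$ is constant, $U=U^*(Y)$, and $W=K=0$. With the constant $\bar b=(b_++b_-)/2$, it follows from \eqref{mom} and $g\ge s$ that
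\begin{equation}\label{far}
\begin{gathered}
\varrho^*-\rho_+=s(b_+-b_-),\qquad
\int_0^1\varrho^*U^*\,dY-\rho_+u_+=\bar b\,(\varrho^*-\rho_+),\\
\int_0^1|U^*-u_+|\,dY\le Cs,\qquad 0<U^*_Y\le C/s.
\end{gathered}
\end{equation}
Let $\chi=\chi_0(\sqrt s\,(x-\bar bt))$, where $0\le\chi_0\le1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $s$, $\chi=1$ near $x=x_0$. For $x\ge x_0$, redefine
\[
\varrho=\chi\varrho^*+(1-\chi)\rho_+,\qquad
\varrho U=\chi\varrho^*U^*+(1-\chi)\rho_+u_+,
\]
keep $K=0$, and define $W$ by \eqref{UWK} and $G$ by \eqref{H}. Then $U$ is a convex combination of $U^*$ and $u_+$, and
\[
\varrho_t+(\varrho U)_x=\chi_x\big(\varrho^*U^*-\rho_+u_+-\bar b(\varrho^*-\rho_+)\big).
\]
By \eqref{far}, this function has mean zero in $Y$, and its $L^1_Y$ norm is $O(s^{3/2})$. Hence $W|_{Y=1}=0$ and $|WU_Y|\le C\sqrt s$. Also $|U_t|+|U_x|+|\varrho_x|\le C\sqrt s$.

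So for $x\ge x_0$ the new residual $G$ is $O(\sqrt s)$, and it is supported in an interval of length $s^{-1/2}$. Its $L^2_x$ norm there is $O(s^{1/4})$. Lemma \ref{lemshear} therefore remains true, and still $\varrho\to\rho$ in $C^1$.

Under the hypothesis of (iv), at $t=0$ the bound $|\varrho-\rho_+|+\int_0^1|U-u_+|\,dY\le Cs$ holds for all $x>2x_1$, and its left side vanishes for $x>2s^{-1/2}$. With the same bound on the left, we get
\begin{equation}\label{init}
\sum_\pm\int_{\pm x>2x_1}\int_0^1\big(|\varrho-\rho_\pm|+|U-u_\pm|\big)\Big|_{t=0}\,dY\,dx\le C\sqrt s .
\end{equation}

Now fix $s$. Extend $U$, $K$ and $G$ evenly and $W$ oddly in $Y$, with period $2$. Then $W$, $W_Y$, $U$ and all $(t,x)$-derivatives of $U$ and $W$ are continuous. The derivative $U_Y$ is bounded, and it can jump only at integer $Y$, where $W=0$.

Replace $U$ and $W$ by their convolutions in $Y$ with a nonnegative mollifier of width $s'$. They become smooth. The first equation of \eqref{H} is preserved, since $\varrho$ does not depend on $Y$. As $s'\to0$, the functions $U$, $U_t$, $U_x$ and $WU_Y$ converge uniformly to their former values. Away from integer $Y$, all derivatives converge.

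Let $\chi_1(x,Y)$ be a smooth cutoff, $2$-periodic in $Y$, that equals $1$ on the support of $K$ and vanishes for large $|x|$ and near integer $Y$. Set
\[
\beta=\varrho^{-1}\chi_1\sqrt{2(K+s')},
\]
and replace $K$ by $\frac12\varrho^2\beta^2=K+s'\chi_1^2$. As $s'\to0$, these changes alter $G$, $U$ and $KU_Y^2$ by quantities that tend to zero uniformly and are supported in a fixed bounded range of $x$.

We have obtained smooth functions $\varrho(t,x)>0$ and $U,W,\beta$, $2$-periodic in $Y$, which satisfy \eqref{H} with
\begin{equation}\label{Kb}
K=\tfrac12\varrho^2\beta^2,\qquad
(\varrho,U,W,\beta)=(\rho_\pm,u_\pm,0,0)\ \text{ for large }\pm x .
\end{equation}

\subsection{Generation of the Eddy Viscosity}

\begin{lemma}\label{lemlift}
Let $\varrho,U,W,\beta$ be smooth and $2$-periodic in $Y$, and let them satisfy \eqref{H} and \eqref{Kb}. Choose $\delta^{-1}\in2\mathbb N$ and $k\in2\pi\mathbb N$ with $\delta\sim\e^{1/3}$ and $k\sim\e^{-7/12}$. Put $Y=y/\delta$ and $\theta=kz$. There is a solution of \eqref{NS}, \eqref{BC} with $\rho^\e=\varrho$, periodic in $Y$ and $\theta$, such that
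\begin{gather*}
u^\e=Ue_1+O(\e^{1/12}),\qquad F^\e=Ge_1+O(\e^{1/12}),\\
\sqrt{\mu\e}\,\nabla u^\e=\varrho\beta U_Y\sin\theta\;e_1\otimes e_3+O(\e^{1/12}).
\end{gather*}
The errors are uniform and vanish outside a fixed bounded range of $x$. The matrix $\nabla u$ has entries $\p_ju_i$.
\end{lemma}

\begin{proof}
Let $\Lambda=\mu\e k^2$, which is of order $\e^{-1/6}$. Put
\[
\alpha=-\varrho\beta U_Y,\qquad \alpha_2=\frac{\varrho}{8}(\beta_Y\alpha-\beta\alpha_Y).
\]
Define $u^\e=(u_1,\delta\hat u_2,k^{-1}\hat u_3)$, where
\begin{align*}
u_1&=U+\Lambda^{-1/2}\alpha\cos\theta+\Lambda^{-1}\alpha_2\cos2\theta,\\
\hat u_2&=W+\Lambda^{1/2}\beta\cos\theta,\\
\hat u_3&=-\Lambda^{1/2}\beta_Y\sin\theta-\Lambda^{-1/2}\frac{(\varrho\alpha)_x}{\varrho}\sin\theta
-\Lambda^{-1}\frac{(\varrho\alpha_2)_x}{2\varrho}\sin2\theta .
\end{align*}
On the walls $\theta\in2\pi\mathbb Z$, so $u^\e_3=\p_zu_1^\e=\p_zu_2^\e=0$. This is \eqref{BC}. By the choice of $\hat u_3$ and \eqref{H},
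\[
\varrho_t+(\varrho u_1)_x+\varrho(\p_Y\hat u_2+\p_\theta\hat u_3)=0,
\]
so the continuity equation holds exactly. We define $F^\e$ by the momentum equation and estimate it.

The material derivative is $D=\p_t+u_1\p_x+\hat u_2\p_Y+\hat u_3\p_\theta$. Direct expansion gives
\begin{align*}
Du_1&=U_t+UU_x+WU_Y+\Lambda^{1/2}\beta U_Y\cos\theta\\
&\qquad+\beta\alpha_Y\cos^2\theta+\beta_Y\alpha\sin^2\theta+O(\Lambda^{-1/2}),\\
\mu\e\Delta u_1&=-\Lambda^{1/2}\alpha\cos\theta-4\alpha_2\cos2\theta+O(\e\delta^{-2}).
\end{align*}
In $\varrho Du_1-\mu\e\Delta u_1$, the terms of order $\Lambda^{1/2}$ cancel by the choice of $\alpha$. Next,
\[
\varrho(\beta\alpha_Y\cos^2\theta+\beta_Y\alpha\sin^2\theta)+4\alpha_2\cos2\theta
=\frac\varrho2(\alpha\beta)_Y=-(KU_Y)_Y .
\]
Finally, $\dv u^\e=-(\varrho_t+u_1\varrho_x)/\varrho$, so $\e\nabla\dv u^\e=O(\e k)$. Comparing with \eqref{H}, we find
\[
F_1^\e=G+O(\Lambda^{-1/2}+\e\delta^{-2}+\e k)=G+O(\e^{1/12}).
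\]

The pressure does not enter the transverse equations. For $j=2,3$, the function $\hat u_j$ and its derivatives in $(t,x,Y,\theta)$ are $O(\Lambda^{1/2})$. Hence $D\hat u_j=O(\Lambda)$ and $\e\Delta\hat u_j=O(\Lambda^{3/2})$. Consequently,
\[
|F_2^\e|+|F_3^\e|\le C(\delta+k^{-1})\Lambda^{3/2}+C\e k\le C\e^{1/12}.
\]

The estimate for $u^\e$ follows from the formulas. For the gradient,
\[
\sqrt{\mu\e}\,\p_zu_1=\Lambda^{1/2}\p_\theta u_1=-\alpha\sin\theta+O(\Lambda^{-1/2}).
\]
All other entries of $\sqrt\e\,\nabla u^\e$ are $O(\sqrt\e\,\delta^{-1}+\delta\Lambda+\sqrt{\e\Lambda})=O(\e^{1/6})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix $s$ and $s'$, and apply Lemma \ref{lemlift}. The cross-section contains a whole number of periods in $Y$ and in $\theta$. The $\theta$-average of $(\varrho\beta U_Y\sin\theta)^2$ is $KU_Y^2$. Hence, for $\varphi\in C_c((0,T)\times\R^2)$, as $\e\to0$,
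\begin{gather*}
\langle f^\e,\varphi\rangle\to\frac12\iint\!\int_0^2\varrho\,\varphi(t,x,U)\,dY\,dx\,dt,\\
\langle m^\e,\varphi\rangle\to\frac12\iint\!\int_0^2KU_Y^2\,\varphi(t,x,U)\,dY\,dx\,dt,
\end{gather*}
and $\D^\e$ tends to the last integral with $\varphi=1$.

Now let $s'\to0$, and then $s\to0$. The far field modification leaves every compact set. By \eqref{mom}, the two integrals tend to $\langle f,\varphi\rangle$ and $\langle m,\varphi\rangle$. Moreover,
\[
m\big((s,T-s)\times\R^2\big)\le\int_0^T\!\!\iint m_s\le m\big([-s,T+s]\times\R^2\big).
\]
This gives (iii) in the iterated limit. In the same limit, (i) follows from Lemmas \ref{lemshear} and \ref{lemlift}, and (iv) follows from \eqref{init}. Property (ii) follows from $|U|\le\max_\pm\|b_\pm\|_{L^\infty}$, from \eqref{mom} with $\varphi=v^2$, and from \eqref{far}.

It suffices to test vague convergence on a countable set of functions. We may therefore choose $s=s(\e)$ and $s'=s'(\e)$ tending to zero slowly enough that all these limits hold along a single family. This proves Theorem \ref{thm3}. \hfill$\Box$

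\section{Proof of Theorem \ref{thm2}: Kinetic Formulation}

{\bf Part I.} Let $\varphi\in C_c^\infty(\R)$, and drop the superscript $\e$. Multiply the first component of the momentum equation by $\varphi'(u_1)$ and integrate over $\Sigma$. By \eqref{BC} there are no boundary terms, and
\begin{align*}
&\p_t\int_\Sigma\rho\varphi(u_1)+\p_x\int_\Sigma\rho u_1\varphi(u_1)+\int_\Sigma\rho\,h(\rho)_x\varphi'(u_1)
+\mu\e\int_\Sigma\varphi''(u_1)|\nabla u_1|^2\\
&\quad=\e\,\p_x\int_\Sigma\varphi'(u_1)\big(\mu\p_xu_1+(\mu+\lambda)\dv u\big)\\
&\qquad-(\mu+\lambda)\e\int_\Sigma\varphi''(u_1)\,\p_xu_1\dv u+\int_\Sigma\rho F_1\varphi'(u_1).
\end{align*}
By \eqref{hyp}, $\sqrt\e\,\nabla u$ is bounded in $L^2$, and $\dv u=-(\rho_t+u\cdot\nabla\rho)/\rho$ is bounded in $L^2_{loc}$. So the right side tends to zero in distributions. Since $h(\rho^\e)_x$ converges locally uniformly, the left side converges to the weak form of \eqref{K}. The local $L^2$ bound on $u^\e$ prevents loss of mass at $v=\pm\infty$, so $\int f\,dv=\rho$.

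\medskip
\noindent{\bf Part II.} Mollifying $h(\rho)$ in $(t,x)$, we obtain smooth functions $\Psi^j$ with $\Psi^j_x=0$ for $|x|\ge M+1$ and $\Psi_x^j\to h(\rho)_x$ uniformly on $[0,T]\times\R$. By Lemma \ref{lembar}, each $\Psi^j$ is part of a barrier. Apply Theorem \ref{thm3} for each $j$. The bound in (i) tends to zero as $j\to\infty$. The kinetic energy bound in (ii) and the dissipation bound in (iii) do not depend on $j$. Letting $j=j(\e)\to\infty$ slowly gives the required family. \hfill$\Box$

\section{Proof of Theorem \ref{thm1}: Shock Case}

\subsection{Two-Stream Fans}

We look for self-similar solutions of \eqref{K} with two streams. The first has density $r$ and velocity $q$. The second has density $d$ and velocity $\xi=x/t$. In this section a prime on a function of $\xi$ denotes $d/d\xi$, and $h'$ stands for $h(\rho(\xi))'$.

\begin{definition}
A \emph{fan} is a triple $(r,d,q)$ of continuous functions of $\xi\in\R$, smooth on each of finitely many closed intervals covering $\R$, with the following properties. We have $r>0$, $d\ge0$, and $(r,d,q)=(\rho_\pm,0,u_\pm)$ for large $\pm\xi$. With $\rho=r+d$ and $w=q-\xi$,
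\begin{gather}
(rw)'+\rho=0,\qquad (rw^2+p(\rho))'+2rw=0,\label{F1}\\
wh'\ge w^2>0\quad\text{where }d>0.\label{F2}
\end{gather}
\end{definition}

Where $d=0$, \eqref{F1} is the self-similar Euler system, so constant states and rarefactions are allowed. Conditions \eqref{F1} and \eqref{F2} are invariant under the Galilean change $(\xi,q)\mapsto(\xi+\sigma,q+\sigma)$ and the reflection $(\xi,q)\mapsto(-\xi,-q)$. To a fan we attach
\[
\mathsf f(\xi)=r\,\delta_{v=q}+d\,\delta_{v=\xi},\qquad
\mathsf m(\xi,v)=d\,|h'-(v-\xi)|\,\mathbf 1_{\{v\text{ between }\xi\text{ and }q\}} .
\]

\begin{lemma}\label{lemfan}
For every fan and every smooth $\varphi(v)$, away from the break points,
\begin{equation}\label{Kxi}
-\xi\langle\mathsf f,\varphi\rangle'+\langle\mathsf f,v\varphi\rangle'+h'\langle\mathsf f,\varphi_v\rangle
=-\int\mathsf m\,\varphi_{vv}\,dv .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{F1} and $p(\rho)'=\rho h'$ we obtain
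\[
(rw)'+r=-d,\qquad r(wq'+h')=d\,(w-h').
\]
Thus the first stream contributes $-d\varphi(q)+d(w-h')\varphi_v(q)$ to the left side of \eqref{Kxi}. The second contributes $d\varphi(\xi)+dh'\varphi_v(\xi)$. Integration by parts shows that the sum equals
\[
-d\int_\xi^q\big(h'-(v-\xi)\big)\varphi_{vv}\,dv .
\]
Where $d>0$, \eqref{F2} shows that $h'-(v-\xi)$ has the sign of $q-\xi$ for $v$ between $\xi$ and $q$. This gives \eqref{Kxi}.
\end{proof}

\subsection{Thickening of a Shock}

We write $[\,\cdot\,]$ for the difference between the right and left states.

\begin{lemma}\label{lemthick}
Let $(\rho_l,\rho_r)$ range over a compact subset of $\{0<\rho_l<\rho_r\}$, and let $\kappa>0$ be small, depending on this set. Suppose that $u_l-u_r=\phi_\kappa(\rho_r,\rho_l)$, and put $\sigma=[\rho u]/[\rho]$. Then \eqref{F1}, \eqref{F2} have a smooth solution on $[\sigma-\kappa,\sigma+\kappa]$ that joins $(\rho_l,0,u_l)$ to $(\rho_r,0,u_r)$. Its density $\rho$ is affine in $\xi$, $r>0$, and $d>0$ in the interior.
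\end{lemma}

\begin{proof}
We may assume $\sigma=0$. Then $\rho_lu_l=\rho_ru_r=:a$, and \eqref{phi} gives $a>0$ and
\begin{equation}\label{RH}
a^2\Big(\frac1{\rho_l}-\frac1{\rho_r}\Big)=[p]-\frac{\kappa^2}{3}[\rho].
\end{equation}
Let $\rho(\xi)$ be affine with $\rho(-\kappa)=\rho_l$ and $\rho(\kappa)=\rho_r$. Define
\[
j=\rho_l(u_l+\kappa)-\int_{-\kappa}^\xi\rho,\qquad
S=\rho_l(u_l+\kappa)^2+p(\rho_l)-p(\rho)-2\int_{-\kappa}^\xi j .
\]
Then $j(\kappa)=a-\kappa\rho_r=\rho_r(u_r-\kappa)$. Since $j$ is quadratic, we compute $\int_{-\kappa}^\kappa j=2\kappa a-\frac23\kappa^2[\rho]$. Therefore, by \eqref{RH},
\[
S(\kappa)-\rho_r(u_r-\kappa)^2=a^2\Big(\frac1{\rho_l}-\frac1{\rho_r}\Big)-[p]+\frac{\kappa^2}{3}[\rho]=0 .
\]

Now regard $j$ and $S$ as functions of $\rho\in[\rho_l,\rho_r]$. Let $a_0$ be the value of $a$ at $\kappa=0$. In $C^2([\rho_l,\rho_r])$,
\begin{equation}\label{S0}
j=a_0+O(\kappa),\qquad S=\frac{a_0^2}{\rho_l}+p(\rho_l)-p(\rho)+O(\kappa).
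\end{equation}
The leading term of $S$ is at least $a_0^2/\rho_r$. So $j$ and $S$ are positive for small $\kappa$. The function $\Theta=\rho S-j^2$ vanishes at both endpoints, and
\[
\frac{d^2\Theta}{d\rho^2}=-\gamma(\gamma+1)\rho^{\gamma-1}+O(\kappa)<0 .
\]
Hence $\Theta>0$ in the interior. Set
\[
r=j^2/S,\qquad w=S/j,\qquad d=\rho-r=\Theta/S,\qquad q=w+\xi .
\]
Then $rw=j$ and $rw^2=S$, so \eqref{F1} holds, and the end values are the required ones. Finally, $w$ is positive and bounded as $\kappa\to0$, while $h'=\gamma\rho^{\gamma-2}[\rho]/(2\kappa)\to\infty$. This gives \eqref{F2}.
\end{proof}

\begin{lemma}\label{lemRiem}
Assume that the entropy solution contains a shock. For every small $\kappa>0$ there is a fan with $d\not\equiv0$ for which $\D_\kappa:=\iint\mathsf m\,dv\,d\xi$ satisfies the expansion in \eqref{c3}. Different values of $\kappa$ give different densities.
\end{lemma}

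\begin{proof}
After a reflection we may assume $\rho_-\le\rho_+$. Then $\rho_*>\rho_-$, so the first wave is a shock. By \eqref{mid} and the implicit function theorem, the equation
\[
\phi_\kappa(\rho,\rho_-)+\phi_0(\rho,\rho_+)=u_--u_+
\]
has a solution $\rho_*^\kappa=\rho_*+O(\kappa^2)$.

If $\rho_*^\kappa\le\rho_+$, we join the left state to the middle state by Lemma \ref{lemthick}, and the middle state to the right state by a rarefaction.

If $\rho_*^\kappa>\rho_+$, we replace $\phi_0(\rho,\rho_+)$ by $\phi_{\kappa'}(\rho,\rho_+)$, with $0<\kappa'\le\kappa^2$ small depending on $\kappa$. By the implicit function theorem again, the new equation has a solution that tends to $\rho_*^\kappa$ as $\kappa'\to0$. We take $\kappa'$ so small that this solution exceeds $\rho_+$, lies within $\kappa^2$ of $\rho_*^\kappa$, and the reflected Lemma \ref{lemthick} applies to the second wave with parameter $\kappa'$. By \eqref{S0}, we may also require that $q$ be bounded in this wave independently of $\kappa$. The first wave is given by Lemma \ref{lemthick} as before.

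In both cases the two waves are disjoint for small $\kappa$, so we obtain a fan. Its first wave has width $2\kappa$, which distinguishes the densities.

It remains to compute $\D_\kappa$. Set
\[
J=\langle\mathsf f,v\rangle,\qquad
E_\kappa=\tfrac12\langle\mathsf f,v^2\rangle+\frac{p(\rho)}{\gamma-1},\qquad
Q=\tfrac12\langle\mathsf f,v^3\rangle+h(\rho)J .
\]
Taking $\varphi=1$ and $\varphi=v^2/2$ in \eqref{Kxi}, we get $J'=\xi\rho'$ and $-\xi E_\kappa'+Q'=-\int\mathsf m\,dv$. So, for large $L$,
\[
\D_\kappa=\big(\xi E_\kappa-Q\big)\Big|_{-L}^{L}-\int_{-L}^LE_\kappa\,d\xi .
\]
The same formula holds for $\D_0$, with the energy density $E_0$ of the entropy solution and the same boundary terms. Hence $\D_\kappa-\D_0=\int(E_0-E_\kappa)\,d\xi$.

Both rates are Galilean invariant, so we may work in the frame where the first shock of the entropy solution is at rest. The first wave of the fan then occupies $[\sigma-\kappa,\sigma+\kappa]$ with $\sigma=O(\kappa^2)$. Outside this interval, $E_0-E_\kappa$ is $O(\kappa^2)$ in $L^1$. Inside it, $\langle\mathsf f,v^2\rangle=S+O(\kappa)$, and \eqref{S0} gives
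\[
E_\kappa=\tfrac12\big(\rho_-u_-^2+p(\rho_-)\big)+\frac{3-\gamma}{2(\gamma-1)}\,p(\rho)+O(\kappa).
\]
By the Rankine-Hugoniot condition, $E_0$ is given there by the same expression without error, with $\rho=\rho_-$ for $\xi<0$ and $\rho=\rho_*$ for $\xi>0$. Integrating, we obtain \eqref{c3} with
\[
c_0=\frac1{\gamma-1}\Big(\frac{p(\rho_-)+p(\rho_*)}2-\frac1{\rho_*-\rho_-}\int_{\rho_-}^{\rho_*}p(s)\,ds\Big).
\]
This constant is positive because $p$ is strictly convex.
\end{proof}

\subsection{Proof of Part I}

Fix $\kappa$ and take the fan of Lemma \ref{lemRiem}. Set
\[
\rho_\kappa=r+d,\qquad J_\kappa=rq+d\xi,\qquad R_\kappa=\frac{rd\,w^2}{r+d}.
\]
Then $\langle\mathsf f,v^2\rangle=J_\kappa^2/\rho_\kappa+R_\kappa$. These functions are Lipschitz, and $R_\kappa$ is compactly supported and not identically zero.

Choose $M_0\ge\sup|q|$ such that all break points lie in $(-M_0,M_0)$. For $0<\ell\le1$, let $\zeta$ be given by Lemma \ref{lemburg} for these break points, and define
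\[
f(t,x)=\mathsf f(\zeta(t,x)),\qquad m(t,x,v)=\zeta_x\,\mathsf m(\zeta,v)\ge0 .
\]
The density $\rho_\kappa(\zeta)$ is smooth. Since $\zeta_t=-\zeta\zeta_x$, multiplying \eqref{Kxi} by $\zeta_x$ shows that $(f,m)$ solves \eqref{K}. It is a localized kinetic solution on $(-\ell,T+1)$, with the constant $M=1+M_0(T+2)$, which does not depend on $\ell$. For each $t$ we have $\iint m\,dx\,dv=\D_\kappa$.

Next we construct a barrier that is bounded uniformly in $\ell$. Let $A$ be the total variation of $h(\rho_\kappa)$, and let $V=M+M_0+A+2$. On $[-M_0,M_0]$, solve
\[
(B_\pm-\xi)B_\pm'+h(\rho_\kappa)'=0,\qquad B_\pm(-M_0)=\pm V .
\]
While $|B_\pm\mp V|\le1$, we have $|B_\pm-\xi|\ge A+1$, and hence $|B_\pm\mp V|\le A/(A+1)<1$. So $B_\pm$ exist on the whole interval, and they are continuous and smooth between the break points. By Lemma \ref{lemburg},
\[
\Psi=h(\rho_\kappa(\zeta)),\qquad b_\pm=B_\pm(\zeta)
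\]
are smooth. They form a barrier for $M$, with $e=0$ and $|b_\pm|\le V+1$.

Apply Theorem \ref{thm3} for each $\ell$. The resulting family has $\|F^\e\|_*\to0$ and $\D^\e\to T\D_\kappa$. For small $\e$ it satisfies the pointwise bounds in \eqref{adm}, with a constant independent of $\ell$. Property (iv) holds with $x_1=(1+2M_0)\ell$, so
\[
\limsup_{\e\to0}\|(\rho^\e,u^\e)(0)-(\rho_0,u_0)\|_{L^1(\Omega)}\le C\ell .
\]
As $\ell\to0$, Lemma \ref{lemburg} shows that $\rho_\kappa(\zeta)\to\rho_\kappa(x/t)$ uniformly for $\tau\le t\le T$, and that $f\to\mathsf f(x/t)$ vaguely.

Let $\ell=\ell(\e)\to0$ slowly. The initial data converge in $L^1$ and are bounded, so they converge in every $L^q$ with $q<\infty$. We obtain an admissible family that satisfies \eqref{c1} and \eqref{c3}, with $f^\e\to\mathsf f(x/t)$ and $(u_2^\e,u_3^\e)\to0$ uniformly. Since $u^\e$ is bounded, the first two moments of $f^\e$ converge. Since the periods in $y$ and $z$ tend to zero, this gives \eqref{c2}.

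If a subsequence of $u^\e$ converged in $L^1_{loc}$, then \eqref{c1} and \eqref{c2} would give $R_\kappa=0$, which is false. Finally, passing to the limit in \eqref{NS} gives
\[
\p_tJ_\kappa+\p_x\Big(\frac{J_\kappa^2}{\rho_\kappa}+p(\rho_\kappa)\Big)=-\p_xR_\kappa .
\]
The right side is not zero, because $R_\kappa$ is compactly supported and nontrivial. So the limit does not solve \eqref{E}. This completes the proof of Part I of Theorem \ref{thm1}. \hfill$\Box$

\section{Appendix}

We prove Part II of Theorem \ref{thm1}. The entropy solution is $(\bar\rho,\bar u)(x/t)$, where the profile is Lipschitz, $\inf\bar\rho>0$ and $\bar u'\ge0$. For $\ell>0$, the pair $(\tilde\rho,\tilde u)=(\bar\rho,\bar u)(x/(t+\ell))$ is a Lipschitz planar solution of \eqref{E}. It satisfies
\[
\tilde u_x\ge0,\qquad \|\tilde u_x\|_{L^2}^2\le C/\ell,\qquad
\sup_{0<t\le T}\|(\tilde\rho,\tilde u)-(\bar\rho,\bar u)(x/t)\|_{L^2}^2\le C\ell .
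\]
Let $p(\rho|\tilde\rho)=p(\rho)-p(\tilde\rho)-p'(\tilde\rho)(\rho-\tilde\rho)\ge0$. For an admissible family, with the superscript $\e$ dropped, set
\[
\mathcal E(t)=\int_\Omega\frac12\rho|u-\tilde ue_1|^2+\frac{p(\rho|\tilde\rho)}{\gamma-1}.
\]
By \eqref{adm}, $\mathcal E$ is comparable to $\|(\rho-\tilde\rho,u-\tilde ue_1)\|_{L^2}^2$. The relative energy identity \cite{FJN} has no boundary terms under \eqref{BC}. It reads
\begin{align*}
&\frac{d\mathcal E}{dt}+\e\int_\Omega\mu|\nabla u|^2+(\mu+\lambda)|\dv u|^2
=-\int_\Omega\tilde u_x\big(\rho(u_1-\tilde u)^2+p(\rho|\tilde\rho)\big)\\
&\qquad+\e\int_\Omega\tilde u_x\big(\mu\p_xu_1+(\mu+\lambda)\dv u\big)+\int_\Omega\rho F\cdot(u-\tilde ue_1).
\end{align*}
The first term on the right is nonpositive, and $\mu+\lambda>0$. Young's inequality gives
\[
\frac{d\mathcal E}{dt}\le\mathcal E+C\frac{\e}{\ell}+C\|F\|_*^2 .
\]
Since $\limsup_{\e\to0}\mathcal E(0)\le C\ell$, Gronwall's inequality yields $\limsup_{\e\to0}\sup_{[0,T]}\mathcal E\le C\ell$. Letting $\ell\to0$ proves the claim. \hfill$\Box$

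\end{document}
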